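# A short proof of Fu's extension of Alexandrov's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that an $L^1$ limit of $C^2$ functions whose Hessian minors are bounded in $L^1$ has a second order Taylor expansion almost everywhere. We give a short proof of his full theorem, including the assertions about the approximating sequence. It uses only the area inequality, Rademacher's theorem and basic measure theory.

## 1. Introduction

A function $F$ is *twice differentiable at $x$* if $F(y)=P(y)+o(|y-x|^2)$ as $y\to x$, for some polynomial $P$ of degree at most two. Alexandrov [1] proved that convex functions are twice differentiable almost everywhere. Fu [6] extended this as follows.

**Theorem.** *Let $U\subset\mathbb R^n$ be open, and let $f_k\in C^2(U)$ converge to $f$ in $L^1_{\rm loc}(U)$. Suppose that all minors of the Hessians $D^2f_k$ are bounded in $L^1_{\rm loc}(U)$, uniformly in $k$. Then*

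*(a) the $f_k$ are locally uniformly bounded;*

*(b) $f_k\to f$ almost everywhere;*

*(c) $\overline f=\limsup_k f_k$ and $\underline f=\liminf_k f_k$ are twice differentiable almost everywhere.*

**Previous work.** The only earlier proof I know is the one in [6], which Fu credits to a referee. The recent short proofs of Alexandrov-type theorems in [2, 8] need convexity assumptions. Fu's proof has three stages.

1. It obtains a Taylor expansion in the $L^1$ sense from the differentiability theory of BV functions and an extension of a theorem of Calderón and Zygmund.
2. It forms weak limit measures of the minors, controls their change when a quadratic is added, and takes their Lebesgue decomposition.
3. Near a typical point, it selects boxes at every small scale and estimates the Taylor remainder on their faces of every dimension. A separate argument of this kind gives (a).

**What is new.** We use no BV theory, $L^1$ Taylor expansions, limit measures or remainder estimates on shrinking boxes. The main observation is that an $L^1$ bound on the minors gives
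$$\det(\mathrm{Id}\pm tD^2f_k)=1+O(t)\quad\text{in }L^1 .$$
On a fixed ball, this forces $f_k$ to be touched from both sides by paraboloids of fixed opening, outside a set of small measure (Lemma 2). The touching passes to $\overline f$ and $\underline f$ by an interpolation inequality (Lemma 1), which appears to be new and also gives (a). Two-sided touching then implies twice differentiability (Lemma 3).

The argument also handles the whole sequence, as (b) and (c) require. The proof in [6] passes to subsequences, first to define the limit measures and then, depending on the point, to select a box.

**Sources of the ideas.** Combining Alexandrov's maximum principle [7, Lemma 9.2] with coordinate slicing, as we do in Lemma 1, is an idea from [6]. Measuring contact sets of paraboloids is standard in elliptic theory; see Jensen's lemma [4, Lemma A.3] and Savin [10]. Hirsch [8] uses two-sided touching for rank-one convex functions. Lemma 3 is a case of the generalized Stepanov theorem [3, 9]. We prove what we need from these sources, and we do not assume Alexandrov's theorem.

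## 2. Notation and tools

Write $Q(x,R)=x+[-R,R]^n$ and $u^+=\max(u,0)$, and let $\omega_n$ be the volume of the unit ball. For a $C^2$ function $u$ put
$$m(u)=1+\sum_{\emptyset\ne I\subset\{1,\dots,n\}}\bigl|\det(\partial_i\partial_ju)_{i,j\in I}\bigr| .$$
Under the hypotheses of the theorem, $\sup_k\int_S m(f_k)<\infty$ for every compact $S\subset U$.

We use three textbook facts [5, §§1.7, 3.1, 3.3].

* *Lebesgue's density theorem.* Almost every point of a measurable set is a density point of it.
* *Rademacher's theorem.* A Lipschitz map from a subset of $\mathbb R^n$ to $\mathbb R^n$ has a Lipschitz extension to $\mathbb R^n$, and this extension is differentiable almost everywhere.
* *The area inequality.* If $\Phi$ is a $C^1$ map from an open subset of $\mathbb R^n$ to $\mathbb R^n$, then $|\Phi(E)|\le\int_E|\det D\Phi|$ for every Borel subset $E$ of its domain.

We apply the last fact in the following form. Let $v$ be $C^2$ near a closed ball or cube $D$. Its *contact set* $\Gamma(v)$ is the Borel set of interior points $x$ of $D$ such that
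$$v(y)\ge v(x)+\nabla v(x)\cdot(y-x)\quad\text{for all }y\in D.$$
Suppose that, whenever $|p|<\rho$, the function $v(y)-p\cdot y$ attains its minimum over $D$ at an interior point. That point lies in $\Gamma(v)$, and $\nabla v=p$ there. Hence
$$\omega_n\rho^n\le\int_{\Gamma(v)}|\det D^2v|. \tag{1}$$

## 3. Three lemmas

**Lemma 1.** *For all $R,\varepsilon>0$ there is $C=C(n,R,\varepsilon)>0$ such that every $u$ that is $C^2$ near $Q(x,R)$ satisfies*
$$u(x)\le\int_{Q(x,R)}\bigl(\varepsilon\, m(u)+C\,u^+\bigr).$$

*Proof.* We use induction on $n$. Take $x=0$, and write $Q_s=Q(0,s)$ and $M=\int_{Q_R}m(u)$. Let $0<s<R/2$.

If $h=u(0)-\max_{\partial Q_s}u$ is positive, then (1) applies to $v=-u$ on $Q_s$ with $\rho=h/(s\sqrt n)$. It gives $h\le s\sqrt n\,(M/\omega_n)^{1/n}$. Since $M\ge(2R)^n$, we have in all cases
$$u(0)\le csM+\max_{\partial Q_s}u,\qquad c=c(n,R). \tag{2}$$

Next, for every $\delta>0$ there is $C'=C'(n,R,\delta)$ such that
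$$\max_{\partial Q_s}u\le\sum_{i=1}^n\int_{Q_R\cap\{|y_i|=s\}}\bigl(\delta\,m(u)+C'u^+\bigr)\,d\mathcal H^{n-1}. \tag{3}$$
For $n=1$ this is trivial with $C'=1$, because $\mathcal H^0$ is counting measure. For $n>1$, the maximum is attained at a point $z$ of some hyperplane $H=\{y_i=\pm s\}$. Apply the inductive hypothesis to $u|_H$ on $H\cap Q(z,R/2)\subset Q_R$. This gives (3), since $m(u|_H)\le m(u)$ on $H$.

Insert (3) in (2) and average over $s\in(0,r)$, where $r\le R/2$. By Fubini's theorem,
$$u(0)\le\Bigl(cr+\frac{n\delta}{r}\Bigr)M+\frac{nC'}{r}\int_{Q_R}u^+ .$$
Choose first $r$ and then $\delta$ so that $cr+n\delta/r\le\varepsilon$. ∎

**Lemma 2.** *Given an open ball $B$ and $L,M,\varepsilon>0$, there is $K$ with the following property. If $u$ is $C^2$ near $\overline B$, with $|u|\le L$ on $\overline B$ and $\int_Bm(u)\le M$, then there is a Borel set $E\subset B$ with $|B\setminus E|\le\varepsilon$ and*
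$$|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\le K|y-x|^2\qquad(x\in E,\ y\in B). \tag{4}$$

*Proof.* Take $B=B(0,R)$. Let $t\in(0,1)$ be so small that $\rho=R-2\sqrt{tL}>0$, and put
$$v_\pm(y)=\tfrac12|y|^2\pm tu(y).$$
Up to a constant, $v_\pm(y)-p\cdot y$ equals $\frac12|y-p|^2\pm tu(y)$. If $|p|<\rho$, the latter function is at most $tL$ at $y=p$ and exceeds $tL$ on $\partial B$. So (1) applies on $\overline B$. Expanding the determinant in principal minors gives $|\det(\mathrm{Id}\pm tD^2u)|\le1+t\,m(u)$, and therefore
$$\omega_n\bigl(R-2\sqrt{tL}\bigr)^n\le|\Gamma(v_\pm)|+tM .$$
Thus we can fix $t$, independently of $u$, so that $|B\setminus\Gamma(v_\pm)|\le\varepsilon/2$ for both signs. On $E=\Gamma(v_+)\cap\Gamma(v_-)$, the two contact inequalities give (4) with $K=1/(2t)$. ∎

**Lemma 3.** *Let $B$ be an open ball, $E\subset B$ a measurable set, and $F:B\to\mathbb R$ a function. Suppose that there are a constant $K$ and affine functions $\ell_x$, $x\in E$, with*
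$$|F(y)-\ell_x(y)|\le K|y-x|^2\qquad(x\in E,\ y\in B). \tag{5}$$
*Then $F$ is twice differentiable at almost every point of $E$.*

*Proof.* Put $p(x)=\nabla\ell_x$. By (5), $\ell_x(y)=F(x)+p(x)\cdot(y-x)$. Suppose that $x,x'\in E$, that $r=|x-x'|>0$, and that $B(x,r)\subset B$. Then $|\ell_x-\ell_{x'}|\le5Kr^2$ on $B(x,r)$, so $|p(x)-p(x')|\le5Kr$. Thus $p$ is locally Lipschitz on $E$.

By the theorems of Lebesgue and Rademacher, almost every point of $E$ is a density point at which $p$ is differentiable relative to $E$. Move such a point to $0$, and subtract $\ell_0$ from $F$ and from every $\ell_x$. Then, for some matrix $A$,
$$F(0)=0,\qquad p(x)=Ax+o(|x|)\ \ (x\in E),\qquad \operatorname{dist}(z,E)=o(|z|).$$

Fix an integer $N\ge2$. As $y\to0$, put $x_0=0$ and $x_N=y$, and choose $x_1,\dots,x_{N-1}\in E$ with $x_j=jy/N+o(|y|)$. Applying (5) to the pair $x_j,x_{j+1}$ gives
$$\Bigl|F(x_{j+1})-F(x_j)-\frac{j}{N^2}\,Ay\cdot y\Bigr|\le\frac{K|y|^2}{N^2}+o(|y|^2)\qquad(0\le j<N).$$
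Sum over $j$. Since $\sum_{j<N}j/N^2=\frac12-\frac1{2N}$, we obtain
$$\limsup_{y\to0}\frac{|F(y)-\frac12Ay\cdot y|}{|y|^2}\le\frac{K+\|A\|}{N}.$$
Let $N\to\infty$. ∎

## 4. Proof of the theorem

Lemma 1, with $u=\pm f_k$ and $\varepsilon=1$, gives (a).

It also gives an analogue of Hartogs' lemma for subharmonic functions. If $g$ is continuous on an open set $V\subset U$, then
$$f\le g\ \text{ a.e. in }V\quad\Longrightarrow\quad\overline f\le g\ \text{ everywhere in }V. \tag{6}$$
Indeed, let $y\in V$ and $a>g(y)$, and choose a cube $Q=Q(y,R)\subset V$ on which $g\le a$. Then $\int_Q(f_k-a)^+\to0$. Lemma 1, applied to $f_k-a$, yields
$$\overline f(y)-a\le\varepsilon\sup_k\int_Qm(f_k)\quad\text{for every }\varepsilon>0.$$
So $\overline f(y)\le a$, which proves (6). Replacing $f_k$ by $-f_k$ gives the corresponding lower bound for $\underline f$.

Now fix an open ball $B$ with $\overline B\subset U$, and let $\varepsilon>0$. By (a) and Lemma 2, there are a single constant $K$ and Borel sets $E_k\subset B$, with $|B\setminus E_k|\le\varepsilon$, such that (4) holds for $f_k$ and $E_k$. Let $E$ be the set of points that lie in infinitely many $E_k$. Fatou's lemma gives $|B\setminus E|\le\varepsilon$.

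Let $x\in E$. For those $k$ with $x\in E_k$, the affine functions $y\mapsto f_k(x)+\nabla f_k(x)\cdot(y-x)$ are uniformly bounded on $B$, by (a) and (4). A subsequence of them therefore converges to an affine function $\ell_x$. Passing to the $L^1$ limit in (4) gives
$$|f(y)-\ell_x(y)|\le K|y-x|^2\quad\text{for almost every }y\in B.$$
We apply (6) and its lower counterpart, both of which concern the whole sequence, and obtain
$$\ell_x(y)-K|y-x|^2\le\underline f(y)\le\overline f(y)\le\ell_x(y)+K|y-x|^2\qquad(x\in E,\ y\in B).$$
Taking $y=x$ shows that $f_k(x)$ converges for every $x\in E$. By Lemma 3, both $\overline f$ and $\underline f$ are twice differentiable at almost every point of $E$.

Since $\varepsilon$ is arbitrary and countably many such balls cover $U$, both conclusions hold almost everywhere in $U$. The pointwise limit agrees almost everywhere with the $L^1_{\rm loc}$ limit $f$. This proves (b) and (c). ∎
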